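\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}
\setlist{nolistsep}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Err}{\mathcal{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\BV}{BV}
\DeclareMathOperator{\sign}{sign}

\title{A short proof of the continuum limit of $p$-Laplacian evolution problems on sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
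We give a short, self-contained proof of the error bound of El Bouchairi, Fadili and Elmoataz for the backward Euler discretization of the nonlocal $p$-Laplacian evolution problem on sparse random graphs. The solution on the graph is compared directly with the continuum solution, through one energy inequality that holds for every realization of the graph. One variance computation then completes the proof. The argument is the same for all $p\in\,]1,+\infty[$, and it needs no auxiliary problem, no continuity estimate for the operator and no concentration of the degrees. It also gives slightly more: the bound is of first order in the time step, and it requires no logarithmic lower bound on the average degree.
\end{abstract}

\noindent\textbf{Key words.} Nonlocal diffusion; $p$-Laplacian; sparse random graphs; backward Euler scheme.

\noindent\textbf{AMS subject classifications.} 65M15, 45G10, 47H05, 05C80.

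\section{Introduction}

\subsection{Problem formulation}

Let $\Omega=[0,1]$, $T>0$, $p\in\,]1,+\infty[$ and $\Psi(a)=\sign(a)|a|^{p-1}$. The nonlocal $p$-Laplacian with kernel $W:\Omega^2\to\R$ is
\[
\Delta^W v(x)=-\int_\Omega W(x,y)\,\Psi\big(v(y)-v(x)\big)\,dy .
\]
We allow kernels of either sign in this notation, and we note that $\Delta^Wv$ is linear in $W$. This paper concerns the approximation, on sparse random graphs sampled from a kernel $K$, of the evolution problem
\begin{equation}\tag{$\mathcal{P}$}\label{P}
\begin{cases}
\partial_t u+\Delta^K u=f & \text{in } \Omega\times\,]0,T[,\\
u(\cdot,0)=g & \text{in } \Omega .
\end{cases}
\end{equation}
Our standing assumptions are the following.
\begin{enumerate}[label=(\textbf{H.\arabic*}),leftmargin=*]
\item\label{H1} $K$ is measurable, nonnegative and symmetric, and $\sup_{x\in\Omega}\int_\Omega K(x,y)^2dy<+\infty$.
\item\label{H2} $g\in L^q(\Omega)$ and $f\in L^1([0,T];L^q(\Omega))$, where either $q=\max(2,2(p-1))$ or $q=+\infty$.
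\item\label{H3} $f\in\BV([0,T];L^2(\Omega))$.
\end{enumerate}
These are the assumptions on the data in the main theorem of El Bouchairi, Fadili and Elmoataz \cite[Section~7]{EFE}. The finite value of $q$ covers their cases (a) and (b), and $q=+\infty$ is their case (c). That theorem bounds, with high probability, the $L^2$ distance between $u$ and the backward Euler iterates on a random graph with $n$ vertices and edge density of order $\rho_n$.

\subsection{Contributions}

We give a short proof of that theorem in a slightly stronger form (Theorem~\ref{thm:main}). Remark~\ref{rem:compare} recalls the original statement and deduces it. The proof has two steps.
\begin{enumerate}[label=(\arabic*)]
\item For any nonnegative symmetric kernel $W$, the error of the backward Euler scheme with kernel $W$ is controlled by the errors on the data, by $\Delta^{W-K}u$, and by a multiple of the time step. That multiple depends on $W$ only through $\Delta^Wu^0$, where $u^0$ is the discrete initial datum (Proposition~\ref{prop:euler}).
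\item When $W$ is the random adjacency kernel, the random operator therefore acts only on the \emph{deterministic} functions $u(\cdot,t)$ and $u^0$. The resulting terms are sums of independent variables, and a bound on their variance suffices (Lemma~\ref{lem:variance}).
\end{enumerate}
About $\Psi$ we use only that it is odd and increasing, and that $|\Psi(a)|\le|a|^{p-1}$. All lemmas are proved in full, and no result of the works cited below is invoked.

\subsection{Relation to prior work}

Error bounds for \eqref{P} with bounded kernels were obtained in \cite{HFE,HFCE}. They were extended in \cite{EFE} to singular kernels and to a variant of the sparse graph model of \cite{BCCZ}. See \cite{EFHE} for an account of this line of work, and \cite{WFT} for an extension to local limits.

The proof in \cite{EFE} goes through an auxiliary discrete problem driven by the mean kernel, as does the treatment of Lipschitz interactions in \cite{Med}. Each of the two resulting comparisons relies on H\"older or Lipschitz estimates for the operator, which vary with $p$ and $q$. These estimates require $L^q$ bounds on the discrete iterates and a Chernoff bound on the largest degree. The Chernoff bound is the source of the condition $n\rho_n\gg(\log n)^\gamma$, $\gamma>1$. None of these ingredients appears below.

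The tools we do use are known. First-order convergence of the backward Euler scheme for convex gradient flows is due to Rulla \cite{Rulla} and, for variable steps, to Nochetto, Savar\'e and Verdi \cite{NSV}. Inequality \eqref{eq:three} is an angle-boundedness condition in the sense of \cite{NSV}, and the proof of Proposition~\ref{prop:euler} is their argument with a residual term added. The splitting into a monotone part and a kernel residual comes from \cite{EFE}. So does the variance computation, which is applied there to the auxiliary solution. Lemma~\ref{lem:apriori} is the usual truncation argument for completely accretive operators \cite{BC,AMRT}. Our contribution is to combine these tools in a single comparison, which makes the rest of the earlier proof unnecessary.

\subsection{Paper organization}

Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:graph} defines the random graph. Section~\ref{sec:apriori} contains the facts we need about the operator and the solution. The deterministic error bound is proved in Section~\ref{sec:discrete}, and the main theorem in Section~\ref{sec:main}.

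\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notations}

We write $\norm{\cdot}_m$ for the norm of $L^m(\Omega)$, and $\norm{\cdot}=\norm{\cdot}_2$. We set $\ip{v}{\phi}=\int_\Omega v\phi$, $\nabla v(x,y)=v(y)-v(x)$ and $u(t)=u(\cdot,t)$. For a kernel $W$, let
\[
\norm{W}_{\infty,2}=\sup_{x\in\Omega}\norm{W(x,\cdot)},\qquad
\norm{W}_*=\begin{cases}\norm{W}_{\infty,2}&\text{if } q<+\infty,\\ \norm{W}_{L^2(\Omega^2)}&\text{if } q=+\infty,\end{cases}
\]
so that $\norm{W}_*\le\norm{W}_{\infty,2}$. We abbreviate $\norm{f}_{L^1L^m}=\int_0^T\norm{f(t)}_m\,dt$. The total variation of $f:[0,T]\to L^2(\Omega)$ is denoted by $\Var(f)$, and $\norm{f}_{\BV}=\norm{f(0)}+\Var(f)$.

\subsection{Projector and Lipschitz spaces}

Divide $\Omega$ into $n$ intervals $\Omega_1,\dots,\Omega_n$ of length $1/n$. We identify vectors and matrices with step functions on the cells $\Omega_i$ and $\Omega_i\times\Omega_j$. The projector $\Pi_n$ replaces a function on $\Omega$ or $\Omega^2$ by its average on each cell. On functions of $(x,t)$, it acts in $x$ only. By Jensen's inequality,
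\begin{equation}\label{eq:jensen}
\norm{\Pi_nv}_m\le\norm{v}_m\quad(1\le m\le+\infty),\qquad \norm{\Pi_nK}_{\infty,2}\le\norm{K}_{\infty,2}.
\end{equation}

For a box $S$ and $s\in\,]0,1]$, the space $\Lip(s,L^2(S))$ consists of the $F\in L^2(S)$ for which
\[
|F|_s=\sup_{z\neq0}\,|z|^{-s}\Big(\int_{x,\,x+z\in S}|F(x+z)-F(x)|^2dx\Big)^{1/2}
\]
is finite. The next estimate is classical; see \cite{DL}.

\begin{lem}\label{lem:approx}
If $S$ is $\Omega$, $\Omega^2$ or $\Omega\times[0,T]$, then $\norm{F-\Pi_nF}_{L^2(S)}\le3n^{-s}|F|_s$.
\end{lem}

\begin{proof}
Let $S=\Omega^d$ with $d\in\{1,2\}$. On a cell $Q$, Jensen's inequality gives $\int_Q|F-\Pi_nF|^2\le n^d\int_Q\int_Q|F(x')-F(x)|^2dx'dx$. Summing over the cells and setting $x'=x+z$, we get
\[
\norm{F-\Pi_nF}_{L^2(S)}^2\le n^d\int_{[-1/n,1/n]^d}\int_{x,\,x+z\in S}|F(x+z)-F(x)|^2dx\,dz\le 8n^{-2s}|F|_s^2 .
\]
For $S=\Omega\times[0,T]$, apply the first of these two inequalities to $F(t)$, integrate in $t$, and conclude in the same way.
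\end{proof}

\subsection{A differential inequality}

\begin{lem}\label{lem:ode}
Let $m\in[2,+\infty[$. Let $Y\ge0$ be absolutely continuous on $[0,T]$, and let $a,b\ge0$ be integrable. If $Y'\le m\,a\,Y^{1-1/m}+b$ a.e., then
\[
\sup_{[0,T]}Y^{1/m}\le\Big(Y(0)+\int_0^Tb\Big)^{1/m}+\int_0^Ta .
\]
\end{lem}

\begin{proof}
For $\varepsilon>0$, the function $Z(t)=Y(t)+\varepsilon+\int_t^Tb$ satisfies $(Z^{1/m})'\le a$. Integrate and let $\varepsilon\to0$.
\end{proof}

\section{The sparse graph model}\label{sec:graph}

\begin{defi}
Let $\rho_n>0$, and let $K_{ij}$ be the value of
\[
K_n=\min(\Pi_nK,\rho_n^{-1})
\]
on $\Omega_i\times\Omega_j$. In the random graph $\mathbf{G}(n,K,\rho_n)$ on $\{1,\dots,n\}$, the pairs $\{i,j\}$ with $i\le j$ are edges independently, with probabilities $\rho_nK_{ij}$. We write $i\sim j$ for an edge. The adjacency kernel $\Lambda$ takes on $\Omega_i\times\Omega_j$ the value $\Lambda_{ij}=\rho_n^{-1}$ if $i\sim j$, and $\Lambda_{ij}=0$ otherwise.
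\end{defi}

Since $\Psi(0)=0$, loops have no effect on the scheme studied below, so our results also apply to the graph with its loops deleted. Every realization of $\Lambda$ is bounded, nonnegative and symmetric. The entries in each row are independent, with
\begin{equation}\label{eq:moments}
\EE\Lambda_{ij}=K_{ij},\qquad \EE(\Lambda_{ij}-K_{ij})^2\le K_{ij}/\rho_n .
\end{equation}
By \eqref{eq:jensen}, and because $\min(\cdot,\rho_n^{-1})$ is $1$-Lipschitz,
\begin{equation}\label{eq:Kn}
\norm{K_n}_{\infty,2}\le\norm{K}_{\infty,2},\qquad |K_n-K|\le|\Pi_nK-K|+(K-\rho_n^{-1})_+ .
\end{equation}

\section{A priori estimates}\label{sec:apriori}

\subsection{The operator}

\begin{lem}\label{lem:size}
Let $v\in L^q(\Omega)$, $A_v=\sqrt2\,(2\norm{v}_q)^{p-1}$ and $\norm{W}_{\infty,2}<+\infty$.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{size1} If $W$ is nonnegative and symmetric, then $\int_{\Omega^2}W\,\Psi(\nabla v)^2\le A_v^2\norm{W}_{\infty,2}$.
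\item\label{size2} For $W$ of any sign, $\norm{\Delta^Wv}\le A_v\norm{W}_*$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $\Psi(\nabla v)^2\le4^{p-1}\big(|v(x)|^{2(p-1)}+|v(y)|^{2(p-1)}\big)$. The integral of $W$ in either variable is at most $\norm{W}_{\infty,2}$. Finally, $\int_\Omega|v|^{2(p-1)}\le\norm{v}_q^{2(p-1)}$ because $2(p-1)\le q$.

(ii) By the Cauchy--Schwarz inequality, $|\Delta^Wv(x)|\le\norm{W(x,\cdot)}\,\norm{\Psi(\nabla v(x,\cdot))}$. If $q<+\infty$, bound the first factor by $\norm{W}_{\infty,2}$ and apply \ref{size1} to the constant kernel $1$. If $q=+\infty$, bound the second factor by $A_v$.
\end{proof}

Suppose that $W$ is symmetric and that $W(x,y)\Psi(\nabla v(x,y))\phi(x)$ is integrable on $\Omega^2$. Exchanging $x$ and $y$ gives
\begin{equation}\label{eq:parts}
\ip{\Delta^Wv}{\phi}=\frac12\int_{\Omega^2}W\,\Psi(\nabla v)\,\nabla\phi .
\end{equation}
This applies when $\norm{W}_{\infty,2}<+\infty$, $v\in L^q(\Omega)$ and $\phi\in L^2(\Omega)$, since $W(x,y)\phi(x)$ and $\Psi(\nabla v)$ then both belong to $L^2(\Omega^2)$.

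\begin{lem}\label{lem:three}
Let $W$ satisfy \ref{H1}, and let $v_1,v_2,v_3\in L^q(\Omega)$. Then
\begin{equation}\label{eq:three}
\ip{\Delta^Wv_1-\Delta^Wv_3}{v_3-v_2}\le\ip{\Delta^Wv_1-\Delta^Wv_2}{v_1-v_2}.
\end{equation}
The right-hand side is nonnegative.
\end{lem}

\begin{proof}
By \eqref{eq:parts}, it suffices to show that, for real numbers $a_1,a_2,a_3$,
\[
\big(\Psi(a_1)-\Psi(a_3)\big)(a_3-a_2)\le\big(\Psi(a_1)-\Psi(a_2)\big)(a_1-a_2).
\]
As $\Psi$ is increasing, the right-hand side is nonnegative. The left-hand side is positive only if $a_3$ lies between $a_1$ and $a_2$. In that case, each factor on the left is at most the corresponding factor on the right in absolute value.
\end{proof}

\subsection{The solution}

\begin{defi}
A solution of \eqref{P} is a function $u\in C([0,T];L^1(\Omega))\cap W^{1,1}(]0,T[;L^1(\Omega))$ with $u(0)=g$ such that, for a.e.\ $t$, $u(t)$ lies in the domain of $\Delta^K$ and $\partial_tu(t)+\Delta^Ku(t)=f(t)$. The domain consists of the functions $v$ with $K\,\Psi(\nabla v)\in L^1(\Omega^2)$.
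\end{defi}

The domain contains $L^p(\Omega)$, so this definition covers the solution considered in \cite{EFE}. As in the theorem there, the solution is taken as given. From now on we set
\[
M=\norm{g}_q+\norm{f}_{L^1L^q},\qquad A=\sqrt2\,(2M)^{p-1}.
\]

\begin{lem}\label{lem:apriori}
Under \ref{H1} and \ref{H2}, a solution of \eqref{P} satisfies $\norm{u(t)}_q\le M$ for all $t\in[0,T]$, and $u\in W^{1,1}(]0,T[;L^2(\Omega))$.
\end{lem}

\begin{proof}
Take a finite $m\in[2,q]$ and $R>0$. Set $h(a)=\sign(a)\min(|a|,R)^{m-1}$ and $H(a)=m\int_0^ah$. Then
\[
|h(a)|^{m/(m-1)}=\min(|a|,R)^m\le H(a)\le|a|^m .
\]
Since $h$ is bounded and nondecreasing, \eqref{eq:parts} gives $\ip{\Delta^Ku}{h(u)}\ge0$ for a.e.\ $t$. The function $Y(t)=\int_\Omega H(u(t))$ is absolutely continuous, and by H\"older's inequality
\[
Y'=m\ip{\partial_tu}{h(u)}\le m\ip{f}{h(u)}\le m\norm{f(t)}_m\,Y^{1-1/m}.
\]
Lemma~\ref{lem:ode} yields $Y^{1/m}\le M$. Letting $R\to+\infty$ gives $\norm{u(t)}_m\le M$. Now take $m=q$, or let $m\to+\infty$ if $q=+\infty$. Finally, $g\in L^2(\Omega)$, and $\partial_tu=f-\Delta^Ku$ belongs to $L^1([0,T];L^2(\Omega))$ by Lemma~\ref{lem:size}\ref{size2}.
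\end{proof}

\section{Error bound for the discrete problem}\label{sec:discrete}

Let $0=t_0<t_1<\dots<t_N=T$, $\tau_k=t_k-t_{k-1}$ and $\tau=\max_k\tau_k$. The backward Euler scheme with kernel $W$ is
\begin{equation}\tag{$\mathcal{P}^W_\tau$}\label{PW}
\frac{u^k-u^{k-1}}{\tau_k}+\Delta^Wu^k=f^k,\qquad k=1,\dots,N .
\end{equation}
We let $\bar f(t)=f^k$ for $t\in\,]t_{k-1},t_k]$, and we put $f^0=0$. The error to be estimated is
\[
\Err=\max_{1\le k\le N}\ \sup_{t\in]t_{k-1},t_k]}\norm{u^k-u(t)} .
\]

\begin{prop}\label{prop:euler}
Let $u$ solve \eqref{P} under \ref{H1} and \ref{H2}. Let $W$ satisfy \ref{H1}, and let $u^0,\dots,u^N\in L^q(\Omega)$ satisfy \eqref{PW} with $f^k\in L^2(\Omega)$. Then
\begin{equation}\label{eq:euler}
\Err\le\norm{u^0-g}+\norm{\bar f-f}_{L^1L^2}+\int_0^T\norm{\Delta^{W-K}u(t)}\,dt+3\tau L,
\end{equation}
where $L=\norm{\Delta^Wu^0}+\sum_{k=1}^N\norm{f^k-f^{k-1}}$.
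\end{prop}

\begin{proof}
\emph{Step 1: a telescoping sum.} Set $w^k=f^k-\Delta^Wu^k$ for $k\ge0$, so that $u^k-u^{k-1}=\tau_kw^k$ for $k\ge1$. Define
\[
D_k=\ip{\Delta^Wu^k-\Delta^Wu^{k-1}}{u^k-u^{k-1}},\qquad
\sigma_k=\norm{f^k-f^{k-1}}+\norm{w^{k-1}}-\norm{w^k}.
\]
By Lemma~\ref{lem:three} and the Cauchy--Schwarz inequality,
\[
0\le D_k=\tau_k\ip{f^k-f^{k-1}+w^{k-1}-w^k}{w^k}\le\tau_k\norm{w^k}\,\sigma_k .
\]
Hence $\sigma_k\ge0$ (if $w^k=0$, this is clear from the definition). Moreover,
\[
\norm{w^k}+\sum_{j=1}^k\sigma_j=\norm{w^0}+\sum_{j=1}^k\norm{f^j-f^{j-1}}\le L .
\]
Thus $\norm{w^k}\le L$ and $\sum_k\sigma_k\le L$, and consequently
\begin{equation}\label{eq:sumD}
\sum_{k=1}^N\tau_kD_k\le\tau^2L^2 .
\end{equation}

\emph{Step 2: the energy inequality.} Let $\check u$ be the piecewise affine function with $\check u(t_k)=u^k$. Set $e=\check u-u$ and $r=\bar f-f-\Delta^{W-K}u$. On $]t_{k-1},t_k[$ we have $\partial_te=r-(\Delta^Wu^k-\Delta^Wu)$. By Lemma~\ref{lem:apriori} we may multiply by $e$ and integrate, which gives
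\[
\frac12\frac{d}{dt}\norm{e}^2=\ip{r}{e}+\ip{\Delta^Wu^k-\Delta^Wu}{u-\check u}.
\]
The last term is affine in $\check u$, and $\check u$ lies on the segment joining $u^k$ to $u^{k-1}$. By \eqref{eq:three} with $v_1=u^k$ and $v_3=u$, this term is at most $0$ at the endpoint $u^k$, and at most $D_k$ at the endpoint $u^{k-1}$. Therefore
\[
\frac{d}{dt}\norm{e}^2\le2\norm{r}\,\norm{e}+2D_k\qquad\text{a.e.\ on } ]t_{k-1},t_k[ .
\]
Lemma~\ref{lem:ode} with $m=2$ and \eqref{eq:sumD} give
\[
\sup_{[0,T]}\norm{e}\le\norm{u^0-g}+\sqrt2\,\tau L+\norm{r}_{L^1L^2}.
\]
Since $\norm{u^k-\check u(t)}\le\tau_k\norm{w^k}\le\tau L$ on $]t_{k-1},t_k]$, we obtain \eqref{eq:euler}.
\end{proof}

\begin{rem}
Step 2 also compares two continuous trajectories. Let $\tilde u$ solve \eqref{P} with data $(W,\tilde f,\tilde g)$ satisfying \ref{H1} and \ref{H2}. Replace both $u^k$ and $\check u$ by $\tilde u$, and $\bar f$ by $\tilde f$. The term $D_k$ disappears, and Lemma~\ref{lem:size}\ref{size2} gives
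\[
\sup_{[0,T]}\norm{\tilde u-u}\le\norm{\tilde g-g}+\norm{\tilde f-f}_{L^1L^2}+AT\norm{W-K}_* .
\]
This is the estimate of \cite[Section~5.1]{EFE}. In particular, the solution of \eqref{P} is unique.
\end{rem}

\section{Application to random graph sequences}\label{sec:main}

The fully discrete problem on $\mathbf{G}(n,K,\rho_n)$ is
\begin{equation}\tag{$\mathcal{P}^{\mathbf{G}}_\tau$}\label{PG}
\frac{u^k_i-u^{k-1}_i}{\tau_k}=\frac1{\rho_nn}\sum_{j\sim i}\Psi(u^k_j-u^k_i)+f^k_i,\qquad
u^0=\Pi_ng,\qquad f^k=\frac1{\tau_k}\int_{t_{k-1}}^{t_k}\Pi_nf(t)\,dt .
\end{equation}
In terms of step functions, this is \eqref{PW} with $W=\Lambda$. It has exactly one solution. Indeed, by \eqref{eq:parts}, the $k$th equation says that $u^k$ minimizes, over step functions $v$, the strictly convex and coercive functional
\[
\frac1{2\tau_k}\norm{v-u^{k-1}-\tau_kf^k}^2+\frac1{2p}\int_{\Omega^2}\Lambda\,|\nabla v|^p .
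\]

In the next lemma $v$ need not be a step function. This is what allows us to apply it to the exact solution.

\begin{lem}\label{lem:variance}
If $v$ is deterministic and $\norm{v}_q\le M$, then
\[
\EE\norm{\Delta^{\Lambda-K_n}v}^2\le\frac{A^2\norm{K}_{\infty,2}}{\rho_nn}.
\]
\end{lem}

\begin{proof}
For $x\in\Omega_i$,
\[
\Delta^{\Lambda-K_n}v(x)=-\sum_{j=1}^n(\Lambda_{ij}-K_{ij})\int_{\Omega_j}\Psi(\nabla v(x,y))\,dy
\]
is a sum of independent centered variables. By \eqref{eq:moments} and the Cauchy--Schwarz inequality,
\[
\EE|\Delta^{\Lambda-K_n}v(x)|^2\le\sum_{j=1}^n\frac{K_{ij}}{\rho_nn}\int_{\Omega_j}\Psi(\nabla v(x,y))^2dy
=\frac1{\rho_nn}\int_\Omega K_n(x,y)\,\Psi(\nabla v(x,y))^2dy .
\]
Integrate in $x$, and use Lemma~\ref{lem:size}\ref{size1} and \eqref{eq:Kn}.
\end{proof}

\begin{theo}\label{thm:main}
Let $p\in\,]1,+\infty[$ and assume \ref{H1}--\ref{H3}. Let $u$ be a solution of \eqref{P} and let $(u^k)$ be given by \eqref{PG}, for any $n$, any $\rho_n>0$ and any partition of $[0,T]$. Let $\beta\in\,]0,1[$. With probability at least $1-(\rho_nn)^{-(1-\beta)}$, the following hold.
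\begin{enumerate}[label={\rm(\roman*)}]
\item We have
\begin{multline}\label{eq:main1}
\Err\le\norm{\Pi_ng-g}+\norm{\bar f-f}_{L^1L^2}\\
+CT\Big(\norm{\Pi_nK-K}_*+\norm{(K-\rho_n^{-1})_+}_*+(\rho_nn)^{-\beta/2}\Big)+C\tau,
\end{multline}
where $C$ depends only on $p$, $M$, $\norm{K}_{\infty,2}$ and $\norm{f}_{\BV}$.
\item Suppose in addition that $q=+\infty$, $g\in\Lip(s,L^2(\Omega))$, $K\in\Lip(s,L^2(\Omega^2))$ and $f\in\Lip(s,L^2(\Omega\times[0,T]))$ for some $s\in\,]0,1]$. Then
\begin{equation}\label{eq:main2}
\Err\le C\Big((1+T)n^{-s}+T\norm{(K-\rho_n^{-1})_+}_{L^2(\Omega^2)}+T(\rho_nn)^{-\beta/2}+\tau\Big),
\end{equation}
where $C$ depends also on $|g|_s$, $|K|_s$ and $|f|_s$. Moreover, $\norm{(K-\rho_n^{-1})_+}_{L^2(\Omega^2)}\to0$ if $\rho_n\to0$.
\end{enumerate}
\end{theo}

\begin{proof}
(i) We have $f^k=\int_0^1\Pi_nf(t_{k-1}+\theta\tau_k)\,d\theta$ for $k\ge1$. For each $\theta\in\,]0,1[$, the points $t_{k-1}+\theta\tau_k$ increase with $k$. Hence $\sum_{k=1}^N\norm{f^k-f^{k-1}}\le\norm{f}_{\BV}$.

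Apply Proposition~\ref{prop:euler} with $W=\Lambda$, and write $\Lambda=K_n+(\Lambda-K_n)$. The functions $u(t)$ and $u^0$ have $L^q$ norm at most $M$, by Lemma~\ref{lem:apriori} and \eqref{eq:jensen}. Lemma~\ref{lem:size}\ref{size2} and \eqref{eq:Kn} then give, for every realization of the graph,
\begin{equation}\label{eq:pathwise}
\Err\le\norm{\Pi_ng-g}+\norm{\bar f-f}_{L^1L^2}+AT\norm{K_n-K}_*+3\tau\big(A\norm{K}_{\infty,2}+\norm{f}_{\BV}\big)+X,
\end{equation}
where the only random term on the right is
\[
X=\int_0^T\norm{\Delta^{\Lambda-K_n}u(t)}\,dt+3\tau\norm{\Delta^{\Lambda-K_n}u^0}.
\]
Put $C_0=4A\norm{K}_{\infty,2}^{1/2}$. Since $\tau\le T$, Minkowski's inequality and Lemma~\ref{lem:variance} give $(\EE X^2)^{1/2}\le C_0T(\rho_nn)^{-1/2}$. By Markov's inequality,
\[
\PP\big(X>C_0T(\rho_nn)^{-\beta/2}\big)\le(\rho_nn)^{-(1-\beta)} .
\]
Outside this event, \eqref{eq:pathwise} and the pointwise bound in \eqref{eq:Kn} yield \eqref{eq:main1}.

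(ii) Here $\norm{\cdot}_*$ is the $L^2(\Omega^2)$ norm. For $t\in\,]t_{k-1},t_k]$, the norm $\norm{f^k-\Pi_nf(t)}$ is at most the variation of $f$ on $[t_{k-1},t_k]$. Therefore
\[
\norm{\bar f-f}_{L^1L^2}\le\tau\Var(f)+T^{1/2}\norm{\Pi_nf-f}_{L^2(\Omega\times[0,T])} .
\]
Insert this in \eqref{eq:main1}, apply Lemma~\ref{lem:approx} to $g$, $K$ and $f$, and use $T^{1/2}\le1+T$. This proves \eqref{eq:main2}. The last assertion follows by dominated convergence.
\end{proof}

\begin{rem}[The original statement]\label{rem:compare}
The theorem of \cite[Section~7]{EFE} assumes in addition that $\rho_n\to0$, that $n\rho_n/(\log n)^\gamma\to+\infty$ for some $\gamma>1$, and that $\tau$ is small. Let $\alpha=1/(3-p)$ if $p<2$. If $p\ge2$, let $\alpha=p/(2p-1)$ for $q<+\infty$ and $\alpha=1$ for $q=+\infty$. With the same probability as above, that theorem asserts
\begin{multline*}
\Err\le e^{T/2}\Big(\norm{\Pi_ng-g}+\norm{\bar f-f}_{L^1L^2}\\
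+CT^{1/2}\big(\norm{\Pi_nK-K}_*+\norm{(K-\rho_n^{-1})_+}_*+(\rho_nn)^{-\beta/2}+\tau^\alpha\big)\Big).
\end{multline*}
Under the hypotheses of (ii), it asserts
\[
\Err\le Ce^{T/2}\Big((1+T^{1/2})n^{-s}+T^{1/2}\big(\norm{(K-\rho_n^{-1})_+}_{L^2(\Omega^2)}+(\rho_nn)^{-\beta/2}+\tau^{\min(s,\alpha)}\big)\Big),
\]
with the exponent $\alpha$ in place of $\min(s,\alpha)$ when $f$ does not depend on time.

Both bounds follow from Theorem~\ref{thm:main}. Indeed, $T\le e^{T/2}T^{1/2}$, and for any exponent $\lambda<1$ we have $\tau\le T^{1/2}\tau^\lambda$ once $\tau$ is small. When the exponent of $\tau$ equals $1$, we multiply $C$ by $\max(1,T^{-1/2})$.

No proof can avoid this last factor. For $K=0$, $g=0$ and $f=1$, we have $u(t)=t$ and $u^k=t_k$, so $\Err=\tau$, while all the other terms in the bounds vanish as $\rho_nn\to+\infty$. The same example shows that first order in $\tau$ is optimal.
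\end{rem}

\end{document}
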